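\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\perrank}{perrank}
\DeclareMathOperator{\ham}{ham}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Alon--Tarsi number of a graph minus a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(G)$ be the largest ratio of edges to vertices in a subgraph of $G$. The Alon--Tarsi number of a bipartite graph is $\lceil\rho(G)\rceil+1$, while for other graphs it can be about twice as large. We prove that every graph satisfies the bipartite bound after the edges of a single forest are deleted. This determines the least Alon--Tarsi number of a graph minus a forest to within one, and exactly whenever $\rho(G)$ is an integer. Earlier results on this quantity concern planar graphs and graphs without a $K_5$ or $K_{3,3}$ minor. The theorem follows from a statement on the coefficients of products of linear forms. As further applications we obtain a sharp inequality between the rank, the permanent rank and the term rank of a matrix, and a nonvanishing theorem for the Hamiltonian cycle polynomial.
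\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph on the vertex set $[n]=\{1,\dots,n\}$, and put
$$P_G=\prod_{uv\in E(G),\ u<v}(x_u-x_v).$$
The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that some monomial with all exponents below $k$ has a nonzero coefficient in $P_G$. It bounds the choice number of $G$ from above \cite{AT}, and also the on-line choice number \cite{Schauz}. Write
$$\rho(G)=\max_{H}\frac{|E(H)|}{|V(H)|},$$
where $H$ runs over the nonempty subgraphs of $G$. Counting exponents gives $\AT(G)\ge\lceil\rho(G)\rceil+1$. Alon and Tarsi \cite{AT} showed that bipartite graphs attain this bound. In general the terms of $P_G$ may cancel, and complete graphs have $\AT(G)=2\rho(G)+1$.

A number of papers ask how much is gained by deleting a sparse set of edges. Planar graphs have Alon--Tarsi number at most $5$ by a theorem of Zhu \cite{Zhu}. Grytczuk and Zhu \cite{GZ} reduced this to $4$ by deleting a matching, and Kim, Kim and Zhu \cite{KKZ} reduced it to $3$ by deleting a forest. These results were extended to $K_5$-minor-free graphs by Abe, Kim and Ozeki \cite{AKO}, and to $K_{3,3}$-minor-free graphs by Xu and Zhou \cite{XZ}. Here we consider the forest problem for arbitrary graphs. Set
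$$\AT^-(G)=\min_F\AT(G-F),$$
where $F$ runs over the edge sets of forests in $G$.

\begin{theorem}\label{main}
Every graph $G$ satisfies
$$\lfloor\rho(G)\rfloor+1\le \AT^-(G)\le\lceil\rho(G)\rceil+1 .$$
In particular $\AT^-(G)=\rho(G)+1$ whenever $\rho(G)$ is an integer.
\end{theorem}

For instance, a graph of maximum degree $\Delta$ has a forest $F$ such that $G-F$ is $(\lceil\Delta/2\rceil+1)$-choosable. If the lists are given in advance, a greedy coloring easily confines the monochromatic edges to a forest. Here one forest serves all list assignments.

\begin{remark}
When $\rho(G)$ is not an integer, Theorem~\ref{main} leaves two possible values, and we cannot decide between them. Thus for planar graphs it gives $4$, and does not recover the bound $3$ of \cite{KKZ}.
\end{remark}

The upper bound comes from a more precise fact: every out-degree sequence of $G$ is close to an exponent vector that survives the cancellation.

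\begin{theorem}\label{orient}
Let $c_1,\dots,c_n$ be the out-degrees in an orientation of $G$. There are a spanning forest $F$ of $G$, possibly with isolated vertices, and a set $R$ containing exactly one vertex from each component of $F$, such that the monomial
$$\prod_{v\in R}x_v^{c_v}\prod_{v\notin R}x_v^{c_v-1}$$
has a nonzero coefficient in $P_{G-F}$.
\end{theorem}

This in turn is a case of a theorem on linear forms. For a matrix $A$ we denote by $A[T,J]$ the submatrix with row set $T$ and column set $J$. The empty matrix has determinant and permanent $1$. Monomials with a negative exponent have coefficient $0$ in every polynomial.

\begin{theorem}\label{forms}
Let $A=(a_{ij})$ be an $m\times n$ matrix over a field $\F$ of characteristic zero, and put $L_i=\sum_j a_{ij}x_j$. Let $\varphi:[m]\to[n]$ satisfy $a_{i\varphi(i)}\ne0$ for all $i$, and put $c_j=|\varphi^{-1}(j)|$. Then there are sets $T\subseteq[m]$ and $J\subseteq[n]$ of equal size such that

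(a) $\det A[T,J]\ne0$, and

(b) the coefficient of $\prod_{j\notin J}x_j^{c_j}\prod_{j\in J}x_j^{c_j-1}$ in $\prod_{i\notin T}L_i$ is nonzero.
\end{theorem}

\begin{corollary}\label{grid}
In the situation of Theorem~\ref{forms} there is a set $T$, indexing linearly independent forms, with the following property. For any $b_1,\dots,b_m\in\F$ and any sets $S_j\subseteq\F$ with $|S_j|>c_j$, some point $s\in S_1\times\dots\times S_n$ satisfies $L_i(s)\ne b_i$ for all $i\notin T$.
\end{corollary}

The closest earlier work is the proof of Yu's weighted permanent conjecture by Wu and Yang \cite{WY} and, independently, by Davis (see \cite[Section 1]{WY}). It provides a monomial of $\prod L_i^{p_i}$ with exponents at most $c_j$ when $p_i+1$ copies of each $L_i$ can be assigned to variables occurring in it, with at most $c_j$ copies going to $x_j$. Here the $p_i$ are positive integers. For a graph this counts each edge twice, and gives a bound of about $2\rho(G)$, as does the greedy algorithm. Theorem~\ref{forms} counts each form once, and describes the factors that are lost in exchange.

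The method of our proof is theirs. We compare the invariant form of the torus with a rational function times a logarithmic form, as in \cite[Theorem 2.4]{WY}. Following Davis's approach as described there, we use sheaf cohomology on a compactification and integrate over a torus. We carry this out for what would be the exponents $p_i=0$, and keep track of the individual logarithmic forms. The cohomological tools go back to Deligne \cite{D} and to Esnault, Schechtman and Viehweg \cite{ESV,EV}.

Section~2 contains the proofs. In Section~3 we apply the results to some classes of graphs, to permanents, and to the Hamiltonian cycle polynomial.

\section{Proofs of Theorems~\ref{main}, \ref{orient}, and~\ref{forms}}

We begin with Theorem~\ref{forms}. The field generated by the $a_{ij}$ embeds in $\C$, so we may assume that $\F=\C$. Let $U\subset\C^n$ be the complement of the hyperplanes $x_j=0$ and $L_i=0$. It is a smooth affine variety. On $U$ we consider the unit and the differential form
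$$g=\prod_{i=1}^m\frac{L_i}{x_{\varphi(i)}}=\frac{L_1\cdots L_m}{x_1^{c_1}\cdots x_n^{c_n}},
\qquad
\omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.$$

By resolution of singularities, $U$ is a dense open subset of a smooth projective variety $X$ such that $D=X\setminus U$ is a divisor with simple normal crossings. Let $D_\nu$ be its components, and let $\Omega^p(\log D)$ be the sheaf of algebraic $p$-forms with logarithmic poles along $D$. If $u$ is a unit on $U$, then $du/u$ is a global section of $\Omega^1(\log D)$. We call a wedge product of some of the forms $dx_j/x_j$ and $dL_i/L_i$ a \emph{basic form}.

Our first two lemmas are known (see \cite{ESV} and \cite[\S2]{EV}). We include their short proofs.

\begin{lemma}\label{vanish}
We have $H^q(X,\Omega^p(\log D))=0$ for all $p$ and all $q>0$. The space $H^0(X,\Omega^p(\log D))$ is spanned by basic forms.
\end{lemma}

\begin{proof}
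By Deligne's theorem \cite[3.2.13, 3.2.14]{D}, global logarithmic $k$-forms are closed, they inject into $H^k(U,\C)$, and
$$\dim H^k(U,\C)=\sum_{p+q=k}\dim H^q(X,\Omega^p(\log D)).$$
By Brieskorn's theorem \cite[Lemme 5]{B}, the classes of the basic $k$-forms span $H^k(U,\C)$. Hence the basic $k$-forms span $H^0(X,\Omega^k(\log D))$, and this term accounts for the whole sum.
\end{proof}

For a divisor $E=\sum e_\nu D_\nu$ with integer coefficients put
$$K^\bullet(E)=\Omega^\bullet(\log D)\otimes\mathcal O_X(-E).$$
We regard its sections as rational forms. Near any point of $X$ there are \'etale coordinates $z_1,\dots,z_n$ such that the components of $D$ through the point are given by $z_1=0,\dots,z_r=0$. Number these components accordingly. The sections of $K^\bullet(E)$ are then the sums of forms
\begin{equation}\label{local}
z_1^{e_1}\cdots z_r^{e_r}\,h\,\tau ,
\end{equation}
where $h$ is regular and $\tau$ is a wedge product of some of the forms $dz_s/z_s$ ($s\le r$) and $dz_s$ ($s>r$). It follows that $K^\bullet(E)$ is a complex under $d$.

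\begin{lemma}\label{shift}
If $e_\nu\ne0$, then the inclusion $K^\bullet(E+D_\nu)\subseteq K^\bullet(E)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient complex is supported on $D_\nu$, and we show that it is locally exact. Let $D_\nu$ be given by $z_1=0$, and let $\iota$ denote contraction with the vector field $z_1\partial/\partial z_1$. Both complexes are preserved by $\iota$. The Lie derivative $d\iota+\iota d$ annihilates each $\tau$, so it maps the form \eqref{local} to
$$z_1^{e_1}\cdots z_r^{e_r}\Big(e_\nu h+z_1\frac{\partial h}{\partial z_1}\Big)\tau .$$
On the quotient it is therefore multiplication by the nonzero number $e_\nu$. Thus $\iota/e_\nu$ is a contracting homotopy.
\end{proof}

The next lemma is where we use the condition $a_{i\varphi(i)}\ne0$.

\begin{lemma}\label{nopole}
If $g$ vanishes along $D_\nu$, then $\omega$ vanishes along $D_\nu$ as a section of the line bundle $\Omega^n(\log D)$.
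\end{lemma}

\begin{proof}
We work at the generic point of $D_\nu$. Let $z$ be a local equation of $D_\nu$, and let $v$ be the order of vanishing along it. As $v(g)>0$, there is an $i$ with $v(L_i)>v(x_{\varphi(i)})$.

Among the indices $k$ with $a_{ik}\ne0$ choose one, say $j$, for which $v(x_k)$ is least. Let $I$ be the set of the other such indices with $v(x_k)=v(x_j)$. The functions $u_k=x_k/x_j$, $k\in I$, are units at the generic point of $D_\nu$. From $v(x_j)\le v(x_{\varphi(i)})<v(L_i)$ we see that $L_i/x_j$ vanishes on $D_\nu$. Denoting restriction to $D_\nu$ by a bar, we obtain
$$a_{ij}+\sum_{k\in I}a_{ik}\bar u_k=0 .$$
Hence $I\neq\emptyset$, and the differentials $d\bar u_k$, $k\in I$, are linearly dependent. So the regular form $\alpha=\bigwedge_{k\in I}du_k/u_k$ pulls back to zero on $D_\nu$. This means that
$$\alpha=z\alpha_1+dz\wedge\alpha_2=z\Big(\alpha_1+\frac{dz}{z}\wedge\alpha_2\Big)$$
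with regular forms $\alpha_1,\alpha_2$. Since $j\notin I$, we have $\omega=\pm\alpha\wedge\bigwedge_{k\notin I}dx_k/x_k$. Therefore $\omega$ is $z$ times a logarithmic form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
Let $E=\sum e_\nu D_\nu$ be the divisor of $g$, and put $E'=\sum\min\{e_\nu,1\}D_\nu$. We can pass from $E'$ to $E$ by repeatedly increasing a positive coefficient by one. By Lemma~\ref{shift} the inclusion $K^\bullet(E)\subseteq K^\bullet(E')$ induces an isomorphism in hypercohomology,
\begin{equation}\label{iso}
\mathbb H^n(X,K^\bullet(E))\cong\mathbb H^n(X,K^\bullet(E')).
\end{equation}

The sheaves $K^p(E)=g\,\Omega^p(\log D)$ have no higher cohomology, by Lemma~\ref{vanish}. Hence the left side of \eqref{iso} is computed by the complex of global sections. Each of its elements is thus represented by a form $g\eta$, where $\eta$ is a linear combination of basic $n$-forms.

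The form $\omega$ is logarithmic, so Lemma~\ref{nopole} shows that it is a global section of $K^n(E')$. It is closed, and defines a class on the right side of \eqref{iso}. Choose $\eta$ so that $g\eta$ represents the same class. On $U$ both complexes restrict to the algebraic de Rham complex. As $U$ is affine, the hypercohomology of the latter is again computed by global sections. We conclude that
\begin{equation}\label{exact}
\omega-g\eta=d\xi
\end{equation}
for some regular $(n-1)$-form $\xi$ on $U$.

For small $\varepsilon>0$ the torus $\Gamma=\{x:|x_j|=\varepsilon^j\text{ for all }j\}$ lies in $U$, because on $\Gamma$ the first nonzero term of each $L_i$ dominates the sum of the others. Integrating \eqref{exact} gives
$$\int_\Gamma g\eta=\int_\Gamma\omega\ne0 .$$
Therefore $\int_\Gamma g\beta\ne0$ for some basic $n$-form $\beta$. Up to sign we may write
$$\beta=\bigwedge_{i\in T}\frac{dL_i}{L_i}\wedge\bigwedge_{j\notin J}\frac{dx_j}{x_j}
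\qquad\text{with } |T|=|J| .$$
Expanding the $dL_i$, we find
$$g\beta=\pm\det A[T,J]\cdot\frac{\prod_{i\notin T}L_i\cdot\prod_{j\in J}x_j}{x_1^{c_1}\cdots x_n^{c_n}}\;\omega .$$
Thus $\int_\Gamma g\beta\big/\int_\Gamma\omega$ is, up to sign, the product of the determinant in (a) and the coefficient in (b). Both must be nonzero.
\end{proof}

\begin{remark}
The hypothesis on the characteristic is needed. In characteristic $p$ let $A$ be the all-one matrix of order $p+1$, and let $\varphi$ be the identity. Then (a) forces $|T|\le1$, and the coefficient in (b) is $(p+1)!$ or $p!$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{grid}]
The monomial in (b) has maximal degree in $f=\prod_{i\notin T}(L_i-b_i)$. Its coefficient in $f$ is nonzero, and its exponent of $x_j$ is less than $|S_j|$ for every $j$. By Alon's Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alon}, such a polynomial cannot vanish on all of $S_1\times\dots\times S_n$.
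\end{proof}

\begin{proof}[Proof of Theorem~\ref{orient}]
Apply Theorem~\ref{forms} to the factors $x_u-x_v$ of $P_G$, with $\varphi$ sending each edge to its tail. Let $F$ be the spanning subgraph with edge set $T$, and put $R=[n]\setminus J$. Then (b) is the required statement on the coefficient.

By (a) the forms indexed by $T$ are independent, so $F$ is a forest. It has $n-|T|=|R|$ components. If one of them were contained in $J$, the corresponding columns of $A[T,J]$ would add up to zero, contrary to (a). Hence every component meets $R$, necessarily in exactly one vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\rho=\rho(G)$. Any $s$ edges of $G$ cover at least $s/\lceil\rho\rceil$ vertices (we may assume that $G$ has an edge). By Hall's theorem the edges can therefore be assigned to their endpoints so that no vertex receives more than $\lceil\rho\rceil$ of them. This gives an orientation with all out-degrees at most $\lceil\rho\rceil$, and Theorem~\ref{orient} yields the upper bound.

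For the lower bound take a subgraph $H$ with $|E(H)|=\rho|V(H)|$, and any forest $F$. More than $(\rho-1)|V(H)|$ edges of $H$ lie outside $F$. So in every monomial of $P_{G-F}$ some vertex of $H$ has exponent greater than $\rho-1$. This exponent is an integer, hence it is at least $\lfloor\rho\rfloor$.
\end{proof}

\section{Applications}

We first specialize Theorem~\ref{main}. After that we turn to the case of Theorem~\ref{forms} in which every $c_j$ is $1$.

\subsection{Regular graphs, surfaces and excluded minors}

\begin{theorem}
(a) If $G$ has maximum degree $\Delta$, then $\AT^-(G)\le\lceil\Delta/2\rceil+1$. If $G$ is $2k$-regular, then $\AT^-(G)=k+1$.

(b) If $G$ embeds in the torus or in the Klein bottle, then $\AT^-(G)\le4$. Equality holds for every triangulation of these surfaces.

(c) If $G$ has no $K_6$ minor, then $\AT^-(G)\le5$. If $G$ has no $K_7$ minor, then $\AT^-(G)\le6$.
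\end{theorem}

\begin{proof}
In (a) we have $\rho(G)\le\Delta/2$, with equality for regular graphs. In (b) Euler's formula gives $\rho(G)\le3$, with equality for triangulations. For (c) we use Mader's theorem \cite{M} that, for $3\le t\le7$, a graph with $s$ vertices and no $K_t$ minor has at most $(t-2)s$ edges. In each case Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
The line graph of $K_{n,n}$ has Alon--Tarsi number $n$ precisely when the numbers of even and odd Latin squares of order $n$ differ \cite{AT}. This fails for odd $n\ge3$, and for even $n$ it is the Alon--Tarsi conjecture. By (a), the value $n$ is reached for every $n$ once a suitable forest is deleted.
\end{remark}

\subsection{Permanents and determinants}

A \emph{nonzero diagonal} of an $m\times m$ matrix $M=(m_{ij})$ is a permutation $\sigma$ for which the product $M_\sigma=\prod_i m_{i\sigma(i)}$ is nonzero. We write $T^c$ for the complement of $T$ in $[m]$.

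\begin{theorem}\label{minors}
Let $M$ be a square matrix over a field of characteristic zero. Then $M$ has a nonzero diagonal if and only if there are sets $T,J$ of equal size with
$$\det M[T,J]\cdot\per M[T^c,J^c]\ne0 .$$
\end{theorem}

\begin{proof}
If the product is nonzero, then nonzero diagonals of the two submatrices combine to one of $M$. Conversely, apply Theorem~\ref{forms} with $\varphi$ a nonzero diagonal. All $c_j$ are $1$, and the coefficient in (b) is $\per M[T^c,J^c]$.
\end{proof}

The \emph{term rank} of a matrix is the largest order of a square submatrix with a nonzero diagonal. The \emph{permanent rank}, studied by Yu \cite{Yu}, is the largest order of a square submatrix with nonzero permanent. The next result shows that the two are close for matrices of small rank.

\begin{theorem}\label{perrank}
Let $M$ be a nonzero matrix of rank $r$ and term rank $t$ over a field of characteristic zero. Then
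$$\perrank M\ge t-r+1 .$$
\end{theorem}

\begin{proof}
Passing to a submatrix does not increase the rank or the permanent rank. So we may assume that $M$ is a $t\times t$ matrix with a nonzero diagonal. Take $T,J$ as in Theorem~\ref{minors}. Then $|T|\le r$, and we are done if $|T|<r$.

Suppose that $|T|=r$. Put $N=M[T,J]^{-1}$ and $P=\per M[T^c,J^c]\ne0$. For $a\in T^c$ and $b\in J^c$ let $P_{ab}$ be the permanent obtained from $P$ by deleting row $a$ and column $b$. For $i\in T$ and $j\in J$, expansion along row $i$ and column $j$ gives
$$\per M[T^c\cup\{i\},J^c\cup\{j\}]=m_{ij}P+\sum_{a,b}m_{aj}m_{ib}P_{ab}.$$
Since $M$ has rank $r$, we have $\sum_{i\in T,\,j\in J}m_{aj}N_{ji}m_{ib}=m_{ab}$. Hence
$$\sum_{i\in T,\,j\in J}N_{ji}\per M[T^c\cup\{i\},J^c\cup\{j\}]=rP+\sum_{a,b}m_{ab}P_{ab}=tP\ne0 .$$
One of the permanents on the left is therefore nonzero, and it has order $t-r+1$.
\end{proof}

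\begin{remark}
Over $\C$ the bound is attained for every $r$ and arbitrarily large $t$. This is clear for $r=1$. For $d\ge r\ge2$ take the coefficient matrix of the $(r-1)d$ forms $x_i-\zeta x_r$, where $i<r$ and $\zeta^d=1$, and repeat each column $d-1$ times. The rank is $r$, and Hall's theorem gives $t=(r-1)d$. If a set of rows contains all $d$ forms belonging to some $i$, then its product is divisible by $x_i^d-x_r^d$. It has no monomial with all exponents below $d$, so the permanents on these rows vanish. A nonzero permanent must therefore omit at least $r-1$ rows.
\end{remark}

\subsection{The Hamiltonian cycle polynomial}

For an $m\times m$ matrix $M$ put $\ham M=\sum_\gamma M_\gamma$, where $\gamma$ runs over the $m$-cycles of the symmetric group $S_m$. The determinant and the permanent may both vanish on a matrix with a nonzero diagonal, and permuting the columns does not change this. The Hamiltonian cycle polynomial behaves differently.

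\begin{theorem}
Let $M$ be a square matrix with a nonzero diagonal over a field $\F$ of characteristic zero. Then the columns of $M$ can be permuted so that the resulting matrix $M'$ has $\ham M'\ne0$.
\end{theorem}

\begin{proof}
Consider the element $f=\sum_\sigma M_\sigma\sigma$ of the group algebra $\F[S_m]$. Take $T,J$ as in Theorem~\ref{minors}, and let $W=\bigwedge^{|T|}\F^m$, with its standard basis $(e_I)$ and the natural action of $S_m$. The coefficient of $e_J$ in $fe_T$ is $\det M[T,J]\cdot\per M[T^c,J^c]$. So $f$ does not annihilate $W$.

The module $W$ is a direct sum of exterior powers of the standard representation of $S_m$. These are absolutely irreducible, and their characters take the value $\pm1$ on an $m$-cycle. Hence the sum $z$ of all $m$-cycles acts on each of them as a nonzero scalar, and $fz\ne0$. The coefficient of a permutation $\pi$ in $fz$ is
$$\sum_\gamma M_{\pi\gamma}=\sum_\gamma\prod_i m_{i,\pi(\gamma(i))} .$$
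This is $\ham M'$ for $M'=(m_{i,\pi(j)})$, and it is nonzero for some $\pi$.
\end{proof}

\end{document}
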